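\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=20mm,right=30mm,bottom=20mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\wt}{\mathrm{wt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cyclotomic difference sets and flag-transitive designs]{Cyclotomic difference sets and flag-transitive symmetric designs with one-dimensional affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B10, 05B05, 20B25, 11T22}
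\keywords{cyclotomic difference set, flag-transitive, symmetric design, affine group, Gauss sum.}

\begin{abstract}
In this article, we study the one-dimensional affine case that is left open by the classifications of flag-transitive symmetric designs. Its core is the classical problem of deciding when the nonzero $m$th powers in $\Fbb_q$ form a difference set. We solve this problem, for all $m$, in every field of square order and in every field of characteristic $3$ or $5$: the only nontrivial examples are the Paley difference sets in $\Fbb_{3^d}$ with $d$ odd. We also prove that if $\Fbb_{p^d}$ contains a nontrivial example with parameter $\lambda$, then no prime divisor of $d$ exceeds $\lambda$. It follows that no nontrivial symmetric design on $p^2$ points has a flag-transitive affine group, and that for each $\lambda$ all but finitely many flag-transitive affine symmetric designs have a prime number of points.
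\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The known classifications of flag-transitive symmetric $(v,k,\lambda)$ designs all stop at the same family of groups. Kantor \cite{Kantor} showed that a flag-transitive projective plane is Desarguesian unless $v$ is prime and the group is a Frobenius subgroup of $\AGL_1(v)$. O'Reilly Regueiro \cite{Regueiro} determined the affine examples with $\lambda=2$ apart from subgroups of $\AGaL_1(v)$. Biliotti and Montinaro \cite{BM} proved that a flag-transitive affine group lies in $\AGaL_1(v)$ when $\gcd(k,\lambda)=1$. Alavi, Bayat, Daneshkhah and Montinaro \cite{ABDM} reached the same conclusion for point-primitive affine groups and every prime $\lambda$, with one exception on $16$ points. They regard a classification in the remaining case $G\leq\AGaL_1(v)$ as out of reach.

The obstacle is an old problem in number theory. A symmetric design has a flag-transitive subgroup of $\AGL_1(q)$ exactly when it is the development of a subgroup $H$ of $\Fbb_q^*$ that is a difference set in $(\Fbb_q,+)$. Such a subgroup is called a \emph{cyclotomic}, or \emph{power residue}, difference set. Examples of index $m=2,4,8$ were found by Paley \cite{Paley}, Chowla \cite{Chowla} and Lehmer \cite{Lehmer}, and it is a long-standing conjecture that no other index occurs, see \cite[Section 2.1]{MWX}. The conjecture has mostly been attacked one index at a time. Xia \cite{Xia} verified it for $m\leq22$ and in characteristic $2$. For prime fields, the indices $24$, $26$ and $32$ are excluded in \cite{EV,Xia2}. We refer to \cite{Sun,TZ} for reformulations and computations. As far as we know, the conjecture has not been settled in any odd characteristic, nor for the fields of any given degree.

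Our main result places no restriction on the index. It proves the conjecture for all fields of even degree and for all fields of characteristic $3$ or $5$.

\begin{theorem}\label{thm:main}
Let $q=p^d$ with $p$ prime, and let $H$ be a subgroup of $\Fbb_q^*$ which is a nontrivial $(q,k,\lambda)$-difference set. Then the following hold:
\begin{enumerate}[\rm \quad (a)]
\item $d$ is odd;
\item no prime divisor of $d$ exceeds $\lambda$;
\item either $p\geq7$, or $p=3$ and $H$ is the Paley difference set of nonzero squares.
\end{enumerate}
\end{theorem}

The next theorem transfers this to designs. Its hypothesis $p\nmid k$ holds whenever $p\nmid\lambda$.

\begin{theorem}\label{thm:design}
Let $\Dmc$ be a nontrivial symmetric $(p^d,k,\lambda)$ design with a flag-transitive affine automorphism group $G$, and suppose that $p\nmid k$. Then $p$ is odd, $k$ divides $p^d-1$, $G\leq\AGaL_1(p^d)$, and one of the following holds:
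\begin{enumerate}[\rm \quad (a)]
\item $\Dmc$ is a Paley design;
\item $\Dmc$ is the development of a cyclotomic difference set, $p\geq7$, $d$ is odd, and no prime divisor of $d$ exceeds $\lambda$;
\item there is an odd prime $\ell$ such that $\ell\mid d$ and $\ell^2\mid k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design with a flag-transitive affine automorphism group $G$. Then the following hold:
\begin{enumerate}[\rm \quad (a)]
\item $v$ is not the square of a prime;
\item for each $\lambda$, with finitely many exceptions, $v$ is prime and $G$ is a Frobenius group;
\item if $\lambda$ is prime, then $(v,k,\lambda)=(16,6,2)$ or the conclusion of Theorem~\ref{thm:design} holds.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} starts from the quadratic relations between Gauss sums which characterise cyclotomic difference sets \cite[Section 3]{Xia}. We read them at a prime above $p$. By Stickelberger's theorem, every even multiple of $k$ below $q-1$ must be a sum of two smaller multiples with no carry in base $p$ (Lemma~\ref{lem:split}). If $q=Q^2$, this forces $H$ to have many elements in $\Fbb_Q$, while the character sums of a difference set allow only few, and the two bounds are incompatible. If $p=3$ or $5$, the same lemma determines the base $p$ digits of $k$ and $m$ in terms of a mixed radix system. The Gross--Koblitz formula then eliminates every system that does not give $m=p-1$. Digit sums have been used before to compute $p$-ranks of difference sets, see \cite{EHKX}, and the radix systems are those of Krasner and Ranulac \cite{KR} and de Bruijn \cite{deBruijn}.

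We do not settle the whole conjecture. It remains open when $p\geq7$ and $d$ is odd. In particular, we prove nothing new about prime fields, and hence about flag-transitive projective planes. Case (c) of Theorem~\ref{thm:design} covers the possibility that a block is a union of several cosets of $G_0\cap\Fbb_q^*$ which is not a coset of a subgroup. We know no example of this. For $\lambda$ prime and $\lambda\nmid k$, it is stated in \cite[Section 1.1]{ABDM}, on the basis of \cite{BM}, that a base block is a subgroup. We do not use that statement.

\subsection{Examples}\label{sec:example}

The nonzero squares of $\Fbb_q$ form a difference set when $q\equiv3\pmod4$, and its development is the \emph{Paley design}. So the exception in Theorem~\ref{thm:main}(c) occurs for every odd $d\geq3$. The fourth powers in $\Fbb_{37}$ give a flag-transitive $(37,9,2)$ design, and the eighth powers in $\Fbb_{73}$ give the projective plane of order $8$. The flag-transitive $(16,6,2)$ designs show that Theorem~\ref{thm:design} needs the hypothesis $p\nmid k$.

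Theorem~\ref{thm:main}(a) does not follow from the relations between the parameters. For example, $(59^2,145,6)$ satisfies them with $m=24$, and for $\lambda=2$ the number $q=2m^2+m+1$ is a square for infinitely many $m$.

\subsection{Definitions and notation}\label{sec:defn}

A symmetric $(v,k,\lambda)$ design, or a $(v,k,\lambda)$-difference set, is \emph{nontrivial} if $2<k<v-1$. Its \emph{order} is $n=k-\lambda$. The \emph{development} of a difference set is the design whose blocks are its translates. An automorphism group $G$ is \emph{affine} if the points can be identified with $\Fbb_p^d$ so that $G=TG_0\leq\AGL_d(p)$, where $T$ is the translation group and $G_0$ is the stabilizer of $0$. We do not assume that $G$ is primitive. Other notation from design theory follows \cite{BJL}.

For an integer $a\geq0$, we write $a=\sum_i a_ip^i$ with digits $0\leq a_i<p$. We put $\wt(a)=\sum_ia_i$, and denote by $a^{(i)}$ the least nonnegative residue of $a$ modulo $p^i$. The fractional part of a real number $x$ is $\{x\}$, and $\nu$ is the valuation on $\overline{\mathbb{Q}}_p$ with $\nu(p)=1$. A \emph{Farey interval} is an open interval $(a/b,a'/b')$, where $a,a',b,b'$ are integers with $b,b'\geq1$ and $a'b-ab'=1$. Every fraction in it has denominator at least $b+b'$. We call the interval \emph{even} if $b$ is even. This property is preserved by integer translations.

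\section{Preliminaries}\label{sec:pre}

This section collects the facts on designs and Gauss sums that are needed later.

\begin{lemma}\label{lem:design}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design of order $n$, and let $G$ be a flag-transitive automorphism group of $\Dmc$. Then the following hold:
\begin{enumerate}[\rm \quad (a)]
\item $k(k-1)=\lambda(v-1)$, and so $n(v-1)=k(v-k)$;
\item $k$ divides $\lambda e$ for every nontrivial subdegree $e$ of $G$ {\rm\cite[Lemma 2.1]{ABDM}};
\item if $\gcd(k,\lambda)=1$, then $G$ is point-primitive {\rm\cite[2.3.7]{Dembowski}}; if moreover $G$ is affine, then $v$ is odd and $G\leq\AGaL_1(v)$ {\rm\cite[Theorem 1]{BM}}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diff}{\rm\cite[Chapter VI]{BJL}}
Let $B$ be a nontrivial difference set of order $n$ in an abelian group of order $v$. Then $|\chi(B)|^2=n$ for every nontrivial character $\chi$. If $B=-B$, then $v$ is even.
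\end{lemma}

Let $q=p^d$ with $p$ odd. Fix a primitive $p$th root of unity $\zeta\in\overline{\mathbb{Q}}_p$, let $\psi(x)=\zeta^{\mathrm{Tr}(x)}$ be the canonical additive character of $\Fbb_q$, and let $\omega$ be the Teichm\"uller character. For an integer $a$, put
\[
g_q(a)=-\sum_{x\in\Fbb_q^*}\omega(x)^{-a}\psi(x),
\]
so that $g_q(0)=1$. Let $\pi\in\mathbb{Q}_p(\zeta)$ satisfy $\pi^{p-1}=-p$ and $\pi\equiv\zeta-1$ modulo $(\zeta-1)^2$, and let $\Gamma_p$ be Morita's gamma function. The following are the theorems of Stickelberger, Davenport--Hasse and Gross--Koblitz.

\begin{lemma}\label{lem:gauss}{\rm\cite[Chapter 11]{BEW}, \cite{GK}}
Let $0\leq a<q-1$. Then the following hold:
\begin{enumerate}[\rm \quad (a)]
\item $\nu(g_q(a))=\wt(a)/(p-1)$;
\item $g_{q^e}\bigl(a(q^e-1)/(q-1)\bigr)=g_q(a)^e$ for all $e\geq1$;
\item $g_q(a)=\pi^{\wt(a)}\prod_{i=0}^{d-1}\Gamma_p\bigl(\{p^ia/(q-1)\}\bigr)$.
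\end{enumerate}
\end{lemma}

The function $\Gamma_p$ maps $\Zbb_p$ to $\Zbb_p^*$, and $x\equiv y\pmod{p^i}$ implies $\Gamma_p(x)\equiv\Gamma_p(y)\pmod{p^i}$. For an integer $N\geq0$, its functional equation gives
\begin{equation}\label{eq:Phi}
\Phi(N):=\Gamma_p(-N)^{-1}=(-1)^{\lfloor N/p\rfloor}\prod_{1\leq r\leq N,\ p\nmid r}r .
\end{equation}

\begin{lemma}\label{lem:carry}
Let $0\leq a,b<q-1$ and $0<c<q-1$ with $a+b\equiv c\pmod{q-1}$. Then $\nu\bigl(g_q(a)g_q(b)/g_q(c)\bigr)$ is $0$ if $a$ and $b$ add without carry in base $p$, and is at least $1$ otherwise.
\end{lemma}

\begin{proof}
Each carry lowers the digit sum by $p-1$, so Lemma~\ref{lem:gauss}(a) settles the case $a+b=c$. Otherwise $a+b=q+(c-1)$. Then there is a carry, and $\wt(a)+\wt(b)\geq1+\wt(c-1)+(p-1)\geq\wt(c)+p-1$.
\end{proof}

The next lemma is known, see \cite{Lehmer} and \cite[Sections 3 and 4]{Xia}. We include the short proof.

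\begin{lemma}\label{lem:basic}
Let $H$ be a subgroup of index $m$ in $\Fbb_q^*$ which is a nontrivial $(q,k,\lambda)$-difference set, where $q$ is any prime power. Then the following hold:
\begin{enumerate}[\rm \quad (a)]
\item $k=\lambda m+1$, $q=\lambda m^2+m+1$ and $m^2n=(m-1)q+1$;
\item $q$ and $k$ are odd, $m$ is even, and $H$ lies in no proper subfield;
\item for $0<s<m$,
\begin{equation}\label{eq:main}
\sum_{t=0}^{m-1}(-1)^tg_q(tk)\,g_q((s-t)k)=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $k(k-1)=\lambda(q-1)$ and $q-1=km$. In particular $n=\lambda(m-1)+1\geq2$. Put $\eta(x)=\sum_{h\in H}\psi(xh)$. Then $\eta(x)\eta(-x)=n$ for $x\neq0$, and the sum of $\eta$ over a set of coset representatives of $H$ is $-1$. If $-1\in H$, then every $\eta(x)$ is $\pm\sqrt n$. Thus $-1$ is an integer multiple of $\sqrt n$, contradicting $n\geq2$. Hence $q$ and $k$ are odd and $m$ is even. Since $H-H=\Fbb_q$, part (b) follows.

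Fourier inversion gives $\eta(x)=-m^{-1}\sum_{t=0}^{m-1}g_q(tk)\omega(x)^{tk}$ for $x\neq0$. As $\omega(-1)^{tk}=(-1)^t$, the left side of \eqref{eq:main} is the coefficient of $\omega(x)^{sk}$ in the constant function $m^2\eta(-x)\eta(x)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Until Section~\ref{sec:affine}, $H$ is a subgroup of index $m$ in $\Fbb_q^*$ which is a nontrivial $(q,k,\lambda)$-difference set, and $q=p^d$. By Lemma~\ref{lem:basic}, $p$ and $k$ are odd, and $M:=m/2$ is an integer with $kM=(q-1)/2$.

Let $0<s<m$. We say that $t$ \emph{splits} $s$ if $0<t<s$ and the integers $tk$ and $(s-t)k$ add without carry in base $p$. The last condition says that each digit of $tk$ is at most the corresponding digit of $sk$.

\begin{lemma}\label{lem:split}
Every even integer $s$ with $0<s<m$ is split by some $t$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:main} by $g_q(sk)$. The terms $t=0$ and $t=s$ contribute $2$, which is a $p$-adic unit. If no $t$ splits $s$, then all other terms have positive valuation by Lemma~\ref{lem:carry}, which is impossible.
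\end{proof}

\begin{lemma}\label{lem:farey}
For $j\geq0$, neither $p^j/m$ nor $M/p^j$ lies in an even Farey interval.
\end{lemma}

\begin{proof}
Suppose first that $\xi=p^j/m$ lies in an even Farey interval $(a/b,a'/b')$. Then $b<m$, so some $t$ splits $b$. Multiplication by $p^j$ modulo $q-1$ rotates the $d$ digits of an integer, and $\{t\xi\}=\{p^jtk/(q-1)\}$. Hence $\{t\xi\}\leq\{b\xi\}$.

Put $\alpha=b\xi-a$ and $\beta=a'-b'\xi$. Then $\beta>0$ and $0<\alpha<1/b'$, so $\alpha=\{b\xi\}$. There are integers $x,y$ with $(t,\lfloor t\xi\rfloor)=x(b,a)+y(b',a')$, and then $\{t\xi\}=x\alpha-y\beta$. If $y\geq0$, then $0<t<b$ forces $x\leq0$ and $y>0$, making $\{t\xi\}$ negative. So $y<0$ and $x\geq1$. Thus $\{t\xi\}\geq\alpha+\beta>\{b\xi\}$, which is a contradiction.

Suppose now that $M/p^j$ lies in an even Farey interval $(a/b,a'/b')$. Then $a$ is odd and the interval contains no integer, so $a,a'\geq1$. Doubling and inverting, we find that $p^j/m$ lies between $b'/(2a')$ and $(b/2)/a$. This is an even Farey interval, contrary to the first part.
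\end{proof}

Put $\theta_k=1/m$ and $\theta_M=0$. Here and below, the letters $U,V,W$ stand for one of the two factors $k$ and $M$ (note that $k>M$). For $1\leq i\leq d$, define
\[
\xi_i(U)=\frac{U^{(i)}+\theta_U}{p^i}.
\]
Since $k+1/m=q/m$, we have $\xi_i(k)=\{p^{d-i}/m\}$. Also $\xi_i(M)=\{M/p^i\}$. As $(1/2,1/1)$ is an even Farey interval, Lemma~\ref{lem:farey} has the following consequence.

\begin{corollary}\label{cor:digits}
No $\xi_i(U)$ lies in an even Farey interval. In particular $\xi_i(U)\leq1/2$, and all digits of $k$ and $M$ are at most $(p-1)/2$.
\end{corollary}

\subsection{Subfields}

In this section, $p$ is any odd prime, and we restrict the degree $d$.

\begin{proposition}\label{prop:square}
The order $q$ is not a square.
\end{proposition}

\begin{proof}
Suppose that $q=Q^2$. Put $k_\pm=\gcd(k,Q\pm1)$ and $m_\pm=(Q\pm1)/k_\pm$. Since $k$ is odd, we have $k=k_-k_+$ and $m=m_-m_+$, and both $m_-$ and $m_+$ are even.

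We apply Lemma~\ref{lem:split} to $s=m_+$. Here $sk=k_-+k_-Q$ with $k_-<Q$. So there is a multiple $a+bQ$ of $k$ with $0\leq a,b\leq k_-$ and $0<a+b<2k_-$. Reducing modulo $k_-$ gives $a+b=k_-$. Thus $a-b$ is odd, and reducing modulo $k_+$ shows that it is a multiple of $k_+$. Hence $k_+\leq k_-$, and so $m_-<m_+$. Put $r=m_+-1$. As $m_-$ and $m_+$ are even, we obtain
\begin{equation}\label{eq:upper}
m\leq(m_+-2)m_+=r^2-1 .
\end{equation}

Now sum $\chi(H)$ over the $Q-1$ nontrivial complex additive characters $\chi$ that are trivial on $\Fbb_Q$. The sum is $Q|H\cap\Fbb_Q|-k=k_-(Q-k_+)$. By Lemma~\ref{lem:diff}, it is at most $(Q-1)\sqrt n=k_-m_-\sqrt n$. Multiplying by $m_+/k_-$ gives $rQ-1\leq m\sqrt n$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:upper},
\[
(rQ-1)^2\leq(m-1)Q^2+1\leq(r^2-2)Q^2+1 .
\]
Therefore $Q\leq r$, which forces $k_+=1$. But then $H\subseteq\Fbb_Q$, contrary to Lemma~\ref{lem:basic}(b).
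\end{proof}

The last step of the next proof is a $2$-adic argument of the kind introduced by Lebesgue \cite{Lebesgue}.

\begin{proposition}\label{prop:prime}
Every prime divisor of $d$ is at most $\lambda$.
\end{proposition}

\begin{proof}
Suppose that $q=Q^\ell$ with $\ell>\lambda$ prime. For $x\in\Fbb_Q^*$, the Galois group of $\Fbb_q/\Fbb_Q$ permutes the $\lambda$ pairs $(h,h')\in H^2$ with $h-h'=x$. Since $\ell>\lambda$, it fixes them all. Hence $H\cap\Fbb_Q$ is a $(Q,k',\lambda)$-difference set, where $k'$ is an odd divisor of $Q-1$. The number $m'=(Q-1)/k'$ is even, and $Q=\lambda m'^2+m'+1$.

Both $k$ and $k'$ are roots of $X^2-X+\lambda$ modulo $Q$, so $Q$ divides $(k-k')(k+k'-1)$. The sum of the two factors is $2k-1$, which is prime to $p$ by Corollary~\ref{cor:digits}. Thus $Q$ divides one of them. The same corollary shows that the least nonnegative residue of $k$ modulo $Q$ is smaller than $Q/2$, whereas that of $1-k'$ is $Q+1-k'>Q/2$. Therefore $k\equiv k'\pmod Q$.

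Let $\Omc=\Zbb[\alpha]$ with $\alpha^2=\alpha-\lambda$. The elements $1+m\alpha$ and $1+m'\alpha$ have norms $q$ and $Q$. The homomorphism $\Omc\to\Zbb/q\Zbb$ with $\alpha\mapsto k$ kills $1+m\alpha$, so its kernel is $(1+m\alpha)\Omc$, by comparing indices. It maps $1+m'\alpha$ to a multiple of $Q$, because $1+m'k\equiv1+m'k'\equiv0\pmod Q$. Hence
\[
(1+m'\alpha)^\ell=\varepsilon(1+m\alpha)
\]
for some $\varepsilon\in\Omc$ of norm $1$. As $m$ and $m'$ are even, $\varepsilon\equiv1\pmod{2\Omc}$. The only units other than $\pm1$ are $\pm\alpha$ and $\pm(\alpha-1)$ when $\lambda=1$, so $\varepsilon=\pm1$.

Write $\alpha^j=u_j\alpha-\lambda u_{j-1}$ for $j\geq1$, with integers $u_j$, where $u_0=0$ and $u_1=1$. Comparing the coefficients of $1$ gives
\[
1-\lambda\sum_{j=2}^{\ell}\binom{\ell}{j}m'^{\,j}u_{j-1}=\varepsilon .
\]
Reduction modulo $4$ shows that $\varepsilon=1$, so the sum vanishes. For $j\geq3$, the ratio of its $j$th term to the term with $j=2$ is
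\[
\frac{2m'^{\,j-2}}{j(j-1)}\binom{\ell-2}{j-2}u_{j-1}.
\]
This has positive $2$-adic valuation, as $2^{j-1}$ does not divide $j(j-1)$. So the sum is nonzero, which is a contradiction.
\end{proof}

\subsection{Characteristics $3$ and $5$}

In this section, $p\in\{3,5\}$. The lowest digits satisfy $k_0M_0\equiv(p-1)/2\pmod p$. By Corollary~\ref{cor:digits}, they are $1,1$ if $p=3$, and $1,2$ in some order if $p=5$. Thus
\begin{equation}\label{eq:low}
k_0M_0=(p-1)/2,
\end{equation}
and every nonzero digit of $k$ or $M$ divides $(p-1)/2$.

\begin{lemma}\label{lem:test}
Let $1\leq i<d$, and suppose that $U$ has digit $U_i=c\neq0$. Put $c^*=(p-1)/(2c)$ and $y=p^{i-1}/(U^{(i)}+\theta_U)$. If $\lfloor y\rfloor$ is even, then $\{y\}\geq2c^*/p$.
\end{lemma}

\begin{proof}
We have $\xi_i(U)=1/(py)$ and $\xi:=\xi_{i+1}(U)=c/p+1/(p^2y)$. For $j\geq0$, put
\[
F_j=\frac{cj+1}{pj+2c^*}=\frac cp+\frac1{p(pj+2c^*)} .
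\]
For $j\geq1$, the interval $(F_j,F_{j-1})$ is a Farey interval, and it is even when $j$ is even. Suppose that $j=\lfloor y\rfloor$ is even and $\{y\}<2c^*/p$. Then $p(j-1)+2c^*<py<pj+2c^*$. If $j\geq1$, this says that $\xi\in(F_j,F_{j-1})$, contrary to Corollary~\ref{cor:digits}. If $j=0$, then $2\leq py<2c^*$, so $p=5$ and $c=1$. In this case $\xi$ lies in the even Farey interval $(1/4,1/3)$, which is again impossible.
\end{proof}

A \emph{radix system} is a sequence of integers $1=R_0<R_1<\dots<R_h$, each dividing the next, together with an assignment of the \emph{places} $0,1,\dots,h$ alternately to $k$ and to $M$, starting with either. Every integer $i\geq0$ is uniquely a sum $\sum_{j=0}^hc_jR_j$ with $c_j\geq0$, and $c_j<R_{j+1}/R_j$ for $j<h$. We call $c_j$ the \emph{coordinate} of $i$ in place $j$. Let $S_U$ be the set of integers whose nonzero coordinates are all in places assigned to $U$. Then every integer $i\geq0$ is uniquely the sum of an element of $S_k$ and an element of $S_M$. Moreover, for $j\leq h$, the sums of the elements smaller than $R_j$ are exactly $0,1,\dots,R_j-1$.

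We say that the system \emph{fits below} $i$ if $h=0$ or $R_h<i$, and if for both $U$ and all $s<i$ we have $U_s=U_0$ when $s\in S_U$, and $U_s=0$ otherwise.

\begin{proposition}\label{prop:radix}
Some radix system fits below $d$.
\end{proposition}

\begin{proof}
Any system with $h=0$ fits below $1$. Suppose that a system fits below $i$, where $1\leq i<d$. We find one that fits below $i+1$.

Let $V$ be the factor to which place $h$ is assigned, and let $W$ be the other one. All elements of $S_W$ are smaller than $R_h$, so $i\notin S_W$. Put $\iota=1$ if $i\in S_V$, and $\iota=0$ otherwise. By \eqref{eq:low}, the product of the $p$-adic integers $V_0\sum_{s\in S_V}p^s$ and $W_0\sum_{s\in S_W}p^s$ is $-1/2$. Also $VW\equiv-1/2\pmod{p^d}$. Comparing the two products modulo $p^{i+1}$, we obtain
\[
(V_i-\iota V_0)W_0+W_iV_0\equiv0\pmod p .
\]
If $(V_i,W_i)=(\iota V_0,0)$, then the system fits below $i+1$. As all digits are at most $(p-1)/2$, the only other solutions are the following:
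\begin{enumerate}[\rm \quad (I)]
\item $\iota=1$ and $(V_i,W_i)=(0,W_0)$;
\item $p=5$, $\iota=0$, and the digits in position $i$ are $1$ for the factor with lowest digit $2$, and $2$ for the other factor.
\end{enumerate}
Suppose that (I) holds and $R_h$ divides $i$. If $i=R_h$, then $h=0$ and $i=1$, and we reassign place $0$ to $W$. Otherwise we add a place with $R_{h+1}=i$ and assign it to $W$. In both cases the new system fits below $i+1$.

It remains to exclude case (I) with $R_h\nmid i$, and case (II). Let $U=W$ in the former case, and let $U$ be the factor with $U_0=2$ in the latter. Denote the other factor by $U'$. In both cases $c:=U_i\neq0$ and $i\notin S_U$. Let $j$ be the highest place assigned to $U'$ in which $i$ has a nonzero coordinate. In case (I), $j=h$. Put $R=R_j$, and write $i=a+r$, where $r$ is the contribution of the places $0,\dots,j$. Then $a\in S_U$ and $r\geq R$. Define
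\[
K=U_0\sum_{s\in S_U,\ s<R}p^s,\qquad K'=2U'_0\sum_{s\in S_{U'},\ s<R}p^s,\qquad y_0=\frac{p^{r-1}}{K}.
\]
By \eqref{eq:low}, $KK'=p^R-1$. Also $K>1$. This is clear in case (II), and in case (I) we have $h\geq1$ and $R_{h-1}\in S_U$. Hence $y_0$ is not an integer, and $\{y_0\}\geq1/K$. The base $p$ expansion of $y_0$ is
\[
y_0=\sum_{l\geq1}K'p^{\,r-1-lR}.
\]
Its digits are $0$ and $2U_0'$, so $\lfloor y_0\rfloor$ is even. We claim that $\{y_0\}<2c^*/p$, in the notation of Lemma~\ref{lem:test}.

In case (II), the digits of $y_0$ are at most $2$, so $\{y_0\}\leq1/2<4/5=2c^*/p$. In case (I), place $h-1$ is assigned to $U$, so the elements of $S_{U'}$ smaller than $R$ are all smaller than $R_{h-1}\leq R/2$. The residue $i'$ of $i=r$ modulo $R$ is a nonzero element of this set. The first digit of $y_0$ after the point is the digit of $K'$ in position $R-i'$, and this is $0$ because $R-i'>R/2$. Thus $\{y_0\}<1/p$, and the claim holds.

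We now compare $y_0$ with $y=p^{i-1}/(U^{(i)}+\theta_U)$. If $j=h$, then $a=0$ and $U^{(i)}=K$. Suppose that $j<h$, and put $N=R_{j+1}$. Every element of $S_U$ below $i$ has the form $a-lN+s$ with $l\geq0$, $s\in S_U$ and $s<R$, and all those with $l=0$ occur. Hence
\[
p^aK\leq U^{(i)}\leq p^aK\left(1+\frac1{p^N-1}\right).
\]
Since $r<N$, it follows that
\[
0\leq y_0-\frac{p^{i-1}}{U^{(i)}}\leq\frac{p^{N-2}}{(p^N-1)K}\leq\frac1{8K},
\]
and the outer bounds also hold when $j=h$. If $U=M$, then $y=p^{i-1}/U^{(i)}$. If $U=k$, then $mk^{(i)}\equiv-1\pmod{p^i}$ gives $mk^{(i)}\geq p^i-1$, and so
\[
0\leq\frac{p^{i-1}}{U^{(i)}}-y\leq\frac{p^{i-1}}{m\,(k^{(i)})^2}\leq\frac1{2K}.
\]
In all cases $y_0-1/K<y\leq y_0$. Therefore $\lfloor y\rfloor=\lfloor y_0\rfloor$ is even and $\{y\}\leq\{y_0\}<2c^*/p$. This contradicts Lemma~\ref{lem:test}.
\end{proof}

\begin{lemma}\label{lem:tower}
If $m\neq p-1$, then there are positive integers $f_1$, $\gamma\geq3$ and $e\geq3$ with the following properties, where $f=\gamma f_1$:
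\begin{enumerate}[\rm \quad (a)]
\item $d=ef$, and $\kappa:=(p^f-1)/m$ is an integer dividing $(p^{f_1}-1)/(p-1)$;
\item all digits of $\kappa$ are $0$ or $1$, and $\kappa_0=1$;
\item if $\kappa=1$, then $f_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a system that fits below $d$, and let $A$ and $B$ be the sets of elements of $S_k$ and $S_M$ smaller than $d$. The lowest digit $k_0$ divides the odd number $k$, so $k_0=1$. Hence $k=\sum_{s\in A}p^s$ and $m=(p-1)\sum_{s\in B}p^s$. If $h=0$, then $k=1$ or $m=p-1$. So $h\geq1$, and we put $f=R_h<d$ and $f_1=R_{h-1}$.

Every integer $0,\dots,d-1$ is the sum of an element of $A$ and an element of $B$. Since $km=p^d-1$, there are no further sums, that is, $\max A+\max B=d-1$. We show that $f$ divides $d$. Let $V$ and $W$ be as in the previous proof. Let $w=\max S_W$, and let $w'$ be the largest element of $S_V$ smaller than $f$. Then $w'<f_1\leq w$ and $w+w'=f-1$. Suppose that $d=lf+\rho$ with $0<\rho<f$. Since $lf\in S_V$, we have $lf+w\leq d-1$, so $\rho>w>w'$. Then $lf+w'$ is an element of $S_V$ smaller than $d$, and so $lf+w'+w\leq d-1$. This gives $\rho\geq f$, which is a contradiction.

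If place $h$ were assigned to $M$, then $k$ would divide $p^f-1$, and $H$ would lie in a proper subfield. So place $h$ is assigned to $k$, and place $h-1$ to $M$. Thus $k=\kappa(q-1)/(p^f-1)$, where $\kappa$ is the sum of the $p^s$ with $s\in S_k$ and $s<f_1$. Parts (a) and (b) follow. If $h\geq2$, then $R_{h-2}\in S_k$ and $\kappa>1$, which gives (c). Finally, $\gamma=f/f_1$ and $e=d/f$ exceed $1$, and they are odd by Proposition~\ref{prop:square}.
\end{proof}

\begin{proposition}\label{prop:small}
If $p\in\{3,5\}$, then $m=p-1$.
\end{proposition}

\begin{proof}
Suppose not, and use the notation of Lemma~\ref{lem:tower}. Put $Q=p^{f_1}$ and $q_0=p^f$, and write $g=g_{q_0}$. We have $k=\kappa(q-1)/(q_0-1)$, so $g_q(tk)=g(t\kappa)^e$ by Lemma~\ref{lem:gauss}(b).

We first show that $e$ is large. As $q_0\equiv1\pmod m$, Lemma~\ref{lem:basic}(a) gives $e\kappa\equiv k\equiv1\pmod m$. Hence $e\kappa>m$. Since $\kappa\leq(Q-1)/2$, we obtain
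\begin{equation}\label{eq:e}
e>\frac{q_0-1}{\kappa^2}\geq\frac{4(Q^3-1)}{(Q-1)^2}>4Q .
\end{equation}

Let $u<f_1$ be the position of the highest nonzero digit of $\kappa$. For $1\leq l\leq\gamma-1$, put
\[
x_l=\kappa-p^u+p^{u+lf_1}\qquad\text{and}\qquad w_l=\kappa+x_l .
\]
Thus $x_l$ is obtained from $\kappa$ by moving its top digit up by $lf_1$ positions. Since $(Q-1)/\kappa$ is an even integer, $x_l$ is an odd multiple of $\kappa$. So $w_l=s\kappa$ with $s$ even. The addition $\kappa+x_l$ has no carry, and $w_l<q_0-1$, so $0<s<m$.

Suppose that $0<t<s$ and that each digit of $t\kappa$ is at most the corresponding digit of $w_l$. Write $t\kappa=x+\delta p^{u+lf_1}$ with $\delta\in\{0,1\}$ and $0\leq x\leq2\kappa-p^u$. Then $x+\delta p^u$ is a multiple of $\kappa$, because $Q\equiv1\pmod\kappa$. It lies strictly between $0$ and $2\kappa$, so it equals $\kappa$. Hence $t\kappa$ is $\kappa$ or $x_l$.

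Now divide \eqref{eq:main} by $g(w_l)^e$, and apply Lemma~\ref{lem:carry} to the field $\Fbb_{q_0}$. Only the terms $t\kappa=0,\kappa,x_l,w_l$ survive modulo $p^e$. Therefore
\begin{equation}\label{eq:J}
J_l^{\,e}\equiv1\pmod{p^e},\qquad\text{where}\quad J_l=\frac{g(\kappa)g(x_l)}{g(w_l)} .
\end{equation}

We compute $J_l$ modulo $p^{j+1}$, where $j=f_1-u$. Note that $1\leq j<f$. For $0\leq a<q_0-1$, arrange the $f$ digits of $a$ on a circle. A \emph{window} is a sequence of $j+1$ cyclically consecutive positions, and its \emph{value} at $a$ is the integer formed by the digits of $a$ in these positions, the first being the lowest. Let $P(a)$ be the product of $\Phi(N)$ over the values $N$ of the $f$ windows at $a$, with $\Phi$ as in \eqref{eq:Phi}. The numbers $\{p^ia/(q_0-1)\}$, for $0\leq i<f$, are congruent modulo $p^{j+1}$ to the negatives of these values. So Lemma~\ref{lem:gauss}(c) shows that $J_l\in\Zbb_p^*$ and
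\[
J_l\equiv\frac{P(w_l)}{P(\kappa)P(x_l)}\pmod{p^{j+1}} .
\]
Both $x_l$ and $w_l$ have the form $b+p^{u+lf_1}$, where $b$ has nonzero digits only in positions $0,\dots,u$. Since $\Phi(0)=1$, a window that does not contain both the position $u+lf_1$ and one of the positions $0,\dots,u$ contributes equally to $P(b+p^{u+lf_1})$ and to $P(b)P(p^{u+lf_1})=P(b)P(1)$. Going up around the circle, the distance from $u$ to $u+lf_1$ is $lf_1$, and the distance from $u+lf_1$ to $0$ is $f-u-lf_1$.

If $l=\gamma-1$, then the first distance exceeds $j$ and the second equals $j$. So exactly one window is exceptional, and its value is $1+b_0p^j$. By \eqref{eq:Phi}, we have $\Phi(1)=1$ and $\Phi(1+b_0p^j)=(1+b_0p^j)\Phi(b_0p^j)$. Thus
\[
P(b+p^{u+(\gamma-1)f_1})=(1+b_0p^j)P(b)P(1).
\]
If $l=1$ and $u\geq1$, then both distances exceed $j$, and so $P(b+p^{u+f_1})=P(b)P(1)$.

Suppose that $u\geq1$. Then $b=\kappa-p^u$ and $b_0=1$ for $x_l$, while $b=2\kappa-p^u$ and $b_0=2$ for $w_l$. Hence $\rho=J_{\gamma-1}/J_1$ satisfies
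\[
\rho\equiv\frac{1+2p^j}{1+p^j}\equiv1+p^j\pmod{p^{j+1}} .
\]
Suppose that $u=0$. Then $\kappa=1$ and $j=f_1=1$, and we have $b=0$ for $x_l$ and $b=1$ for $w_l$. Hence $\rho=J_{\gamma-1}$ satisfies $\rho\equiv1+p\pmod{p^2}$.

In both cases $\rho\in\Zbb_p$ and $\nu(\rho-1)=j$, so $\nu(\rho^e-1)=j+\nu(e)$. By \eqref{eq:J}, $j+\nu(e)\geq e$. However, $\nu(e)\leq e/2$, and $j<Q<e/4$ by \eqref{eq:e}. This contradiction completes the proof.
\end{proof}

\subsection{Affine groups}\label{sec:affine}

In this section, $\Dmc$ is a nontrivial symmetric $(v,k,\lambda)$ design with $v=p^d$ and $p\nmid k$, and $G=TG_0$ is a flag-transitive affine automorphism group of $\Dmc$. For a prime $\ell$ and a positive integer $a$, we now write $a_\ell$ for the $\ell$-part of $a$.

The group $T$ is regular on points, and hence on blocks, so the blocks are the translates of a difference set. As $p\nmid k$, exactly one block $B$ has sum $0$. Thus $G_0$ fixes $B$, and $G_B=G_0$ because both subgroups have index $v$. By flag-transitivity, $B$ is an orbit of $G_0$, and so $0\notin B$.

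\begin{lemma}\label{lem:coprime}
We have $\gcd(k,\lambda)=1$.
\end{lemma}

\begin{proof}
Suppose that a prime $\ell$ divides $k$ and $\lambda$. Then $\ell$ divides $n$ but not $v-k$, so Lemma~\ref{lem:design}(a) gives $n_\ell=k_\ell/(v-1)_\ell$. Let $S$ be a Sylow $\ell$-subgroup of $G_0$. It permutes the $v-1$ nontrivial characters of $T$, so one of them, say $\chi$, has $|S:S_\chi|\leq(v-1)_\ell$. Since $G_0$ is transitive on $B$, every $S$-orbit on $B$ has length divisible by $k_\ell$. Hence every $S_\chi$-orbit on $B$ has length divisible by $n_\ell$. The character $\chi$ is constant on these orbits, so $\chi(B)/n_\ell$ is an algebraic integer. By Lemma~\ref{lem:diff}, $n_\ell^2$ divides $n$, which is impossible as $n_\ell>1$.
\end{proof}

\begin{proposition}\label{prop:affine}
The prime $p$ is odd, $k$ divides $v-1$, and $G\leq\AGaL_1(v)$. Moreover, either $B$ is a coset of a subgroup of $\Fbb_v^*$, or there is an odd prime $\ell$ with $\ell\mid d$ and $\ell^2\mid k$.
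\end{proposition}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:design} and~\ref{lem:coprime}, which also show that $k$ divides the length of every $G_0$-orbit on $\Fbb_v^*$. Let $H=G_0\cap\Fbb_v^*$. Then $B$ is a union of $e$ cosets of $H$, where $k=e|H|$ and $e$ divides $|G_0:H|$, which divides $d$.

Suppose that $e>1$, and let $\ell$ be a prime divisor of $e$. If $\ell\nmid|H|$, then a Sylow $\ell$-subgroup of $G_0$ embeds in the Galois group of $\Fbb_v$. By Hilbert's Theorem 90, it fixes a nonzero element. The $G_0$-orbit of this element has length prime to $\ell$, although it is divisible by $k$. So $\ell$ divides $|H|$, and $\ell^2$ divides $k$. If $\ell=2$, then $-1\in H$ and $B=-B$, contrary to Lemma~\ref{lem:diff}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:basic}, $p$ is odd. Parts (a) and (b) are Propositions~\ref{prop:square} and~\ref{prop:prime}. If $p\leq5$, then $m=p-1$ by Proposition~\ref{prop:small}. For $p=3$, this says that $H$ is the group of nonzero squares. The fourth powers form a difference set only if $q$ is a prime of the form $1+4t^2$, see \cite[Theorem 2.2]{MWX}. So $p=5$ would give $q=5$ and $k=1$, which is trivial. This proves part (c).\medskip

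\noindent\textbf{Proof of Theorem~\ref{thm:design}.}
Suppose that (c) fails. By Proposition~\ref{prop:affine}, a block of $\Dmc$ is a coset of a subgroup $H$ of $\Fbb_v^*$. Then $H$ is a difference set whose development is isomorphic to $\Dmc$, and Theorem~\ref{thm:main} gives (a) or (b).\medskip

\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
Let $v=p^d$, and suppose first that $d=2$. If $p\mid k$, then Lemma~\ref{lem:design}(a) shows that $p^2$ divides $n$, although $0<n<v$. If $p\nmid k$, then none of the cases of Theorem~\ref{thm:design} can occur, since a Paley design has $v\equiv3\pmod4$. This proves part (a).

Fix $\lambda$. We have $k^2-k+\lambda=\lambda p^d$, and $X^2-X+\lambda$ has two simple roots. By the theorems of Schinzel--Tijdeman and Baker \cite[Chapters 6 and 10]{ST}, the equation $x^2-x+\lambda=\lambda y^d$ has only finitely many integer solutions with $y\geq2$ and $d\geq3$. By part (a), we therefore have $d=1$ with finitely many exceptions. In that case $G\leq\AGL_1(p)$ and $G_0\neq1$, so $G$ is a Frobenius group. This proves part (b).

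Finally, let $\lambda$ be prime. If $p\nmid k$, then Theorem~\ref{thm:design} applies. If $p\mid k$, then $\lambda=p$ by Lemma~\ref{lem:design}(a), and \cite[Proposition 3.1]{ABDM} gives $(v,k,\lambda)=(16,6,2)$.

\end{document}
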